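# Vortex reflection in strongly screened Josephson-junction arrays: existence and exact threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider one vortex in a dc-biased square Josephson-junction array with free boundaries, described by the resistively and capacitively shunted junction (RCSJ) equations with inductance. Hagenaars *et al.* found in simulations, for Stewart-McCumber parameter $\beta_c\ge2.5$, that the vortex can be reflected as an antivortex and then oscillate between the edges. We prove that this motion exists when the penetration depth $\lambda$ is small. The proof covers arrays of every width and a class of short- and long-range inductance matrices, including one with a logarithmic image force. As $\lambda\to0$, reflection occurs in a window of width of order $\sqrt\lambda$ just above $\beta_c=\beta_*\approx0.70$. For every fixed $\beta_c<\beta_*$ the vortex escapes. To leading order the threshold between escape and reflection is the retrapping current of one isolated junction, whatever the array size and the image force. We also obtain the voltage of the oscillating state, and prove that a vortex and an antivortex can pass through each other.

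## I. Introduction

A fluxon in a long Josephson junction can be reflected at an open end, and its repeated reflection produces the first zero-field step [1]. Fluxon motion in discrete one-dimensional arrays has been studied by simulation, approximate theory and experiment [2,3]. For two-dimensional arrays, Nakajima and Sawada [4] pointed to non-destructive vortex collisions in a model with self-inductances.

The systematic study of reflection in two dimensions is due to Hagenaars, van Himbergen, José and Tiesinga [5]. In simulations of a $16\times16$ array they found that the vortex either escapes (type **A**) or is reflected indefinitely (type **B**). Type **B** appeared for $\beta_c\ge2.5$, and its range of currents shrank when $\lambda$ fell below one lattice spacing. They explained it qualitatively by treating the vortex as a massive particle attracted by its image. The threshold in that picture depends on an arbitrary cutoff. We know of no later proof that the reflecting state exists in a two-dimensional array, and of no derivation of its threshold from the junction equations.

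Here we supply both in the limit of strong screening. The junctions are identical and sinusoidal, and no collective coordinate is assumed.

Several ingredients are known. Levi, Hoppensteadt and Miranker [6] and Levi [7] constructed running solutions for coupled junctions. Carpio and Bonilla [8] described a front near depinning as a sequence of slow saddle-node passages and fast jumps. Schecter [9] analyzed the saddle-node separatrix loop of one junction. The description of such a loop by a Riccati equation with a reset, and the angle variable used below, come from neuron modeling [10]. What we add is the reflection mechanism, its control for infinite time in the full array, and the necessary bounds on the vortex currents.

Section II sets up the equations. Section III A states the theorem, and Section III B verifies its hypothesis for specific inductance matrices. The theorem is proved in Section IV. Section V treats collisions, and Section VI discusses the results and their limits.

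## II. Model equations

### A. The array

The array has $N\ge2$ columns of islands and $M\ge1$ rows of plaquettes. The plaquettes are $R=(k,y)$ with $1\le k\le N-1$ and $1\le y\le M$. Junctions parallel to the bias are called longitudinal, and the others transverse. The longitudinal junction $(k,y)$, $1\le k\le N$, is the left side of plaquette $(k,y)$ and the right side of $(k-1,y)$.

Let $\varphi_e$ be the gauge-invariant phase difference of junction $e$. Let $C$ denote the anticlockwise sum around a plaquette, and let $\mathbf 1$ equal one on longitudinal junctions and zero on transverse ones. We use the units of Ref. [5]. The junction currents are $i_b\mathbf 1+C^TJ$, where $J$ are the loop currents, and flux quantization reads $C\varphi=-LJ/\lambda$. The inductance matrix $L$ is symmetric and positive definite. With $G=L^{-1}$, the RCSJ equations become

$$\beta_c\ddot\varphi+\dot\varphi+\sin\varphi=i_b\mathbf 1-\lambda K\varphi,\qquad K=C^TGC. \tag{1}$$

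Equation (1) assumes that the uniform bias itself produces no flux through the plaquettes. This holds in the self-inductance model $L=1$ [11], and also when each junction has its own series inductance, $L=CC^T$. For other geometries it means that this flux is compensated.

Write $\varphi_e-2\pi\nu_e\in(-\pi,\pi]$ with integer $\nu_e$. The vorticity is $n=-C\nu$, as in Ref. [5]. We say that $e$ *slips* when $\nu_e$ increases by one. If $\nu=1$ on the first $k$ longitudinal junctions of row $y_0$ and $\nu=0$ elsewhere, there is one vortex, at $R=(k,y_0)$. Adding $2\pi$ to all longitudinal junctions of a row is a symmetry of (1).

The vortex acts on the junctions through $F=-K\nu=C^TGn$. For a vortex at $R$,

$$F_{(j,y)}=G\big((j-1,y),R\big)-G\big((j,y),R\big), \tag{2}$$

with $G=0$ outside the array. For an antivortex the sign is reversed. The right side of a vortex plaquette is its *leading* junction, and the left side is its *trailing* junction. For an antivortex the two are interchanged. We assume that these two junctions feel the vortex more strongly than any other.

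**Hypothesis (H).** There are constants $0\le h<f_1\le f_2$, with $f_2-h\le2f_1$, such that for a vortex or antivortex anywhere in row $y_0$:

- $f_1\le F\le f_2$ on the leading junction;
- $-f_2\le F\le-f_1$ on the trailing junction;
- $|F|\le h$ on all other longitudinal junctions.

### B. One junction near its critical current

With $u=\varphi-\pi/2$, a junction carrying the current $1+\delta(t)$ obeys

$$\beta_c\ddot u+\dot u=1-\cos u+\delta. \tag{3}$$

We use three known facts about this equation.

(i) For $\delta=0$ the points $u\in2\pi\mathbb Z$, $\dot u=0$ are saddle-nodes. A unique orbit $\Gamma$ leaves $u=0$ to the right, and $\dot u>0$ on it. There is a critical value $\beta_*$ with the following property [6,9,12]. For $\beta_c<\beta_*$, $\Gamma$ tends to $u=2\pi$ along the center direction. For $\beta_c=\beta_*$ it does so along the strong stable manifold. For $\beta_c>\beta_*$ it runs on forever. The known numerical value is $\beta_*\approx0.70$ [12].

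(ii) Near a saddle-node there are $C^4$ coordinates $(X,Y)$, depending $C^4$ on $\beta_c$, that straighten a center manifold and its stable foliation [13]. Their linear part is $(u+\beta_c\dot u,\dot u)$. In these coordinates (3) reads

$$\dot X=\tfrac12X^2+O(X^3)+\delta\,[1+O(|X|+|Y|)],\qquad \dot Y=-\zeta Y+O(\delta), \tag{4}$$

where $\zeta(X,Y)$ is bounded below by a positive constant. We fix a small *box* $|X|,|Y|\le\rho$ around each saddle-node. The orbit $\Gamma$ leaves its box at $(\rho,0)$. For $\beta_c=0$ we take $X=u$ and omit $Y$.

(iii) For $\beta_c$ near $\beta_*$, $\Gamma$ crosses the line $Y=\rho/2$ of the next box transversally, at

$$X=\kappa(\beta_c-\beta_*)+O\big((\beta_c-\beta_*)^2\big),\qquad \kappa>0. \tag{5}$$

That $\kappa\neq0$ is Schecter's transversality result [9]. Its sign follows from (i).

For a transverse junction, the box is a small ellipse around $\varphi=\dot\varphi=0$, bounded by a level curve of a quadratic Lyapunov function.

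A *one-vortex initial state* has the above $\nu$, has all junctions in their boxes, and has $X_e\le0$ on every longitudinal junction. These states form a set with nonempty interior. For the currents considered below, an example is $\varphi=\mathbf 1\arcsin i_b+2\pi\nu$, $\dot\varphi=0$.

## III. Results

### A. Escape and reflection

We measure the current and the damping by $\gamma$ and $r$:

$$i_b=1-2\pi\lambda\gamma,\qquad \beta_c=\beta_*+\frac{2\sqrt{\pi\lambda}}{\kappa}\,r. \tag{6}$$

For $h<\gamma<f_1$ define

$$a=\sqrt\gamma,\qquad c=\sqrt{\gamma-h},\qquad b_{1,2}=\sqrt{\gamma+f_{1,2}},\qquad \omega=\sqrt{f_2-\gamma},$$

$$T_-=\frac1\omega\arctan\frac\omega c,\qquad T_+=\frac{\pi}{\sqrt{f_1-\gamma}},$$

$$r_1=b_1\tanh\Big(\operatorname{artanh}\frac c{b_1}+b_1T_-\Big),\qquad r_2=b_2\coth(b_2T_-). \tag{7}$$

Let $\|K\|$ be the largest absolute row sum of $K$.

**Theorem.** *Assume (H), and fix $\gamma\in(h,f_1)$. Then $a<r_1$. For each fixed $r$ in one of the ranges below there is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, every solution of (1) with a one-vortex initial state behaves as follows.*

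**(A)** *If $r<a$, the vortex moves to the right edge, one plaquette at a time, and leaves. No junction slips afterwards, and all voltages tend to zero.*

**(B)** *If $a<r<r_1$, the vortex reaches the right edge and returns as an antivortex, which returns from the left edge as a vortex. This repeats forever. At most one plaquette carries vorticity at any time, and no junction outside the row ever slips. There is also a solution of this type that is periodic, up to an advance of the row by $4\pi$.*

**(C)** *If $r>r_2$ and the vortex does not start at the right edge, the first junction that slips does so again before any other. The one-vortex state is thereby destroyed.*

*If $\beta_c$ is held fixed instead of $r$, then (A) holds for every $0\le\beta_c<\beta_*$ and (C) for every $\beta_c>\beta_*$. The number $\lambda_0$ depends on the array only through $h,f_1,f_2$ and an upper bound on $\|K\|$.*

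The threshold $r=a$ contains no property of the array. We show in Section IV that it is the retrapping line of one junction. To leading order in $\lambda$, the transition from escape to reflection therefore lies at

$$i_{A\to B}=i_r(\beta_c),\qquad 1-i_r(\beta_c)\sim\tfrac12\kappa^2(\beta_c-\beta_*)^2. \tag{8}$$

The reflecting state carries a voltage. Put

$$T_d=\frac1{2a}\ln\frac{r+a}{r-a}. \tag{9}$$

At each reflection the array contains no vortex for a time $[T_d+o(1)]/\sqrt{\pi\lambda}$.

**Corollary.** *On the periodic solution, the mean voltage across each longitudinal junction of the row is*

$$V=\frac{2\pi\sqrt{\pi\lambda}}{T_d+(N-1)\bar T},\qquad T_--o(1)\le\bar T\le T_++o(1).$$

*For $L=1$, as $\lambda\to0$ and $N\to\infty$ at fixed $\gamma$ and $r$,*

$$V\sim\frac{2\pi}{N}\,\frac{\sqrt{\pi\lambda(1-\gamma)}}{\arccos(-\sqrt\gamma)}. \tag{10}$$

### B. Inductance matrices

**Proposition.** *Hypothesis (H) holds in the following cases.*

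(a) *$L=1-B$, where $B$ has zero diagonal, nonnegative entries and row sums at most one, and all off-diagonal elements of $G$ are at most $m<\frac12$. The size of the array, the row $y_0$ and the range of $B$ are arbitrary. One may take $(h,f_1,f_2)=(m,1-m,1+m)$.*

(b) *$L=D-A$, where $A$ is the adjacency matrix of the plaquettes and $D\ge4$. Here $N$ is arbitrary, $M$ is any odd number, and $y_0$ is the middle row. One may take $(h,f_1,f_2)=(ps,(1-p)s,s)$, with $s>0$ defined below and*

$$p=\frac{4\pi-12}{\pi-2}=0.4961\ldots$$

The self-inductance model is case (a) with $m=0$. There $\|K\|\le8$, so one $\lambda_0$ serves all array sizes. The interval $0<\gamma<1$ is then the whole range between depinning and the critical current. At $\gamma=\frac12$, for example, $a=0.71$, $r_1=1.18$ and $r_2=1.40$.

Case (b) with $D=4$ is $L=CC^T$. Then $G$ is the Dirichlet Green function of the lattice, so the vortex interacts logarithmically with its images, as in Ref. [5]. In this case $\lambda_0$ may depend on the size, and the range of $\gamma$ that we cover is narrow.

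*Proof of (a).* We have $G=\sum_{l\ge0}B^l\ge0$, and $G=1+BG$ gives $1\le G(R,R)\le1+m$. All other elements lie in $[0,m]$. The bounds follow from (2), and $f_2-h=1<2f_1$.

*Proof of (b).* We expand in the transverse modes

$$\chi_q(y)=\sqrt{\tfrac2{M+1}}\,\sin qy,\qquad q=\frac{\pi l}{M+1},\quad 1\le l\le M.$$

Define $z\in(0,1)$ by $z+1/z=D-2\cos q$. Write $\langle\psi\rangle=\sum_q\chi_q(y_0)^2\psi(q)$ and $s=\langle z\rangle$. The Green function of one mode, between columns $k$ and $k+j$, is

$$\frac{z^{j+1}(1-z^{2k})(1-z^{2(N-k-j)})}{(1-z^2)(1-z^{2N})}.$$

For a vortex at $(k,y_0)$ and $1\le j\le N-k$, this gives $F_{(k+j,y)}=\sum_q\chi_q(y)\chi_q(y_0)\,d_j$, where

$$d_j=z^j\,\frac{(1-z^{2k})(1+z^{2(N-k-j)+1})}{(1+z)(1-z^{2N})}.$$

In particular,

$$z-z^2\le d_1\le z,\qquad 0<d_2\le z^2. \tag{11}$$

Next let $H$ be the Green function of $D-A$ on the half-strip $k\ge1$, $1\le y\le M$, with source at $(1,y_0)$. Then

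$$H(1,y_0)=s,\qquad H(2,y_0)=\langle z^2\rangle,\qquad H(1,y_0\pm1)=\langle z\cos q\rangle.$$

The ratio $H(R)/s$ is a sum over paths from $R$ that end at their first visit to the source, each with weight $D^{-\text{length}}$. It can only increase if the half-strip is enlarged to a half-plane and $D$ is lowered to 4.

The half-plane values follow by images from the potential kernel $\mathsf a$ of the square lattice [14]:

$$\mathsf a(1,0)=1,\quad \mathsf a(2,0)=4-\tfrac8\pi,\quad \mathsf a(3,0)=17-\tfrac{48}\pi,\quad \mathsf a(2,1)=\tfrac8\pi-1.$$

The three values of $H$ are then $1-2/\pi$, $4-12/\pi$ and $2/\pi-1/2$. Hence

$$\langle z^2\rangle\le ps,\qquad \langle z\cos q\rangle\le\frac{4-\pi}{2\pi-4}\,s<0.376\,s. \tag{12}$$

By (11) and (12), the leading junction has $(1-p)s\le F\le s$, and the next junction in the row has $F\le ps$. Mirror symmetry gives the bounds on the trailing junction.

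For $M\ge3$, the junctions directly above and below the leading one both have $F=\langle d_1\cos q\rangle$. Let $z_0\le2-\sqrt3$ be the value of $z$ at $\cos q=0$. We have $\langle\cos q\rangle=0$ and $\langle\cos^2q\rangle=\frac12$. Since $z$ is increasing and convex in $\cos q$, Jensen's inequality gives $s\ge z_0$. Using the lower bound in (11) where $\cos q<0$, and the upper bound elsewhere, we find

$$\langle d_1\cos q\rangle\le\langle z\cos q\rangle+\tfrac12z_0^2\langle|\cos q|\rangle\le\Big(0.376+\frac{2-\sqrt3}{2\sqrt2}\Big)s<ps.$$

Finally, extend $G$ oddly across the left and right edges. At every longitudinal junction other than the leading and trailing ones, $DF$ equals the sum of $F$ over the four neighboring longitudinal junctions. The boundary conditions are reflecting at the sides and zero at the top and bottom. We have shown that $F\le ps$ on all neighbors of the leading junction, including the trailing one. The maximum principle gives $F\le ps$ on all remaining junctions, and mirror symmetry gives $F\ge-ps$ on them. Since $p<\frac12$ and $f_2-h=f_1$, (H) holds. ∎

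## IV. Derivation from the junction equations

### A. Waiting and slipping

Put $\varepsilon=\pi\lambda$ and $u=\varphi-\frac\pi2\mathbf 1-2\pi\nu$. Because $C\mathbf 1=0$, each longitudinal junction obeys (3) exactly, with

$$\delta_e=2\varepsilon\Big[F_e-\gamma-\frac{(Ku)_e}{2\pi}\Big]. \tag{13}$$

We apply this only when $\nu$ is a vector of zeros and ones plus a multiple of the whole row. Then $|F_e|\le\|K\|$, so $\delta_e=O(\varepsilon)$ while the $u_e$ are bounded. The forcing on the transverse junctions is also $O(\varepsilon)$.

For small $\varepsilon$, therefore, transverse junctions stay in their boxes. By (4), a longitudinal junction can leave its box only through the side $X=\rho$.

We introduce slow variables by

$$\tau=\sqrt\varepsilon\,t,\qquad X_e=2\sqrt\varepsilon\,x_e,\qquad x_e=\tan\vartheta_e.$$

We shall compare the motion with that of the *reduced equations*

$$\frac{dx_e}{d\tau}=x_e^2+F_e-\gamma,\qquad\text{or}\qquad\frac{d\vartheta_e}{d\tau}=\sin^2\vartheta_e+(F_e-\gamma)\cos^2\vartheta_e. \tag{14}$$

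A superscript 0 denotes the solution of (14) with the same initial data as the true solution. The constants below depend only on $\gamma$, on $r$ (or $\beta_c$), on $\|K\|$, and on the bounds named in the hypotheses.

**Lemma 1.** *Let all junctions be in their boxes at $\tau=0$, and let $\tau_1$ be the first time at which one of them reaches $X=\rho$. For fixed $T$,*

$$|\vartheta_e-\vartheta_e^0|=O(\varepsilon^{1/4})\qquad\text{for }0\le\tau\le\min(\tau_1,T),$$

*uniformly over all longitudinal junctions.*

*Proof.* Let $W(\tau)$ be the largest distance of any junction from the center of its box. By (4) and (13),

$$\frac{dx_e}{d\tau}=x_e^2\,[1+O(W)]+F_e-\gamma+O(W).$$

Thus $\vartheta_e$ satisfies (14) with an error $O(W)$.

Where $|X|\ge\varepsilon^{1/4}$, Eq. (4) gives $\dot X\ge X^2/8$. Consequently every junction has $X\ge-\varepsilon^{1/4}$ once $\tau\ge8\varepsilon^{1/4}$. Likewise, a junction with $X\ge\varepsilon^{1/4}$ forces an exit within a further slow time $8\varepsilon^{1/4}$. The $Y_e$ and the transverse variables decay exponentially in $t$, and are $O(\varepsilon)$ for $\tau\ge\varepsilon^{1/4}$.

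So $W=O(\varepsilon^{1/4})$, except on an initial and a final interval of length $8\varepsilon^{1/4}$, where $W$ is bounded. Hence $\int W\,d\tau=O(\varepsilon^{1/4})$. The right side of the angle equation in (14) is globally Lipschitz, and Gronwall's inequality completes the proof. ∎

**Lemma 2.** *In Lemma 1, let all $x_e(0)$ lie below a fixed bound. Suppose that $x^0_e$ blows up at a time $T_e\le T$ for one junction $e$, while all other $x^0$ stay below a fixed bound on $[0,T_e]$.*

*Then $e$ slips exactly once and, at slow time $T_e+O(\varepsilon^{1/4})$, lands on the line $Y=\rho/2$ of its next box with*

$$x_e=r+O(\sqrt\varepsilon). \tag{15}$$

*All other junctions remain in their boxes. At the landing time their angles equal $\vartheta^0(T_e)+O(\varepsilon^{1/4})$.*

*Proof.* Inside a box $\vartheta<\pi/2$, whereas $\vartheta_e^0$ crosses $\pi/2$ with unit speed. Lemma 1 therefore gives $\tau_1\le T_e+O(\varepsilon^{1/4})$. The exiting junction has $\vartheta=\pi/2-O(\sqrt\varepsilon)$. By Lemma 1 again, it must be $e$, and $\tau_1=T_e+O(\varepsilon^{1/4})$.

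The bound on $x_e(0)$ keeps $T_e$ away from zero, so $Y_e=O(\varepsilon)$ at the exit. The junction is then within $O(\varepsilon)$ of $\Gamma$.

The segment of $\Gamma$ up to the landing line takes a bounded time $t$. We keep the old $\nu$ in (13) during this flight. The forcing is $O(\varepsilon)$, so the junction follows $\Gamma$ within $O(\varepsilon)$. Since $\dot u$ is bounded away from zero on this segment, $\varphi_e$ crosses an odd multiple of $\pi$ exactly once. Equations (5) and (6) give $X_e=2\sqrt\varepsilon\,r+O(\varepsilon)$ at landing, which is (15).

The flight lasts a slow time $O(\sqrt\varepsilon)$. The other angles have bounded derivatives, so they change by $O(\sqrt\varepsilon)$. ∎

The same proof applies at fixed $\beta_c\ne\beta_*$, with a different ending given by fact (i). For $\beta_c<\beta_*$, including $\beta_c=0$, we end the flight at a point of $\Gamma$ inside the next box with $X<0$. Then (15) is replaced by $x_e<0$. For $\beta_c>\beta_*$, $\Gamma$ completes a second slip in bounded time $t$, and so does the junction. The other junctions stay in their boxes during that time.

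### B. Proof of the theorem

*The window is not empty.* Since $c^2+\omega^2=f_2-h$,

$$T_-=\frac1\omega\arcsin\frac{\omega}{\sqrt{f_2-h}}\ge\frac1{\sqrt{f_2-h}}\ge\frac1{\sqrt{2f_1}}.$$

Put $w=b_1T_-$. From $\cosh w\ge1+w^2/2\ge\sqrt2\,w$ we obtain

$$\tanh^2w\ge1-\frac1{2w^2}\ge1-\frac{f_1}{b_1^2}=\frac{a^2}{b_1^2}.$$

Hence $r_1>b_1\tanh w\ge a$.

*One step of the vortex.* Let $r<r_1$, and choose $r'$ with $\max(r,c)<r'<r_1$. By (7), the solution of $dx/d\tau=x^2-b_1^2$ that starts at $r_1$ reaches $c$ at time $T_-$. The solution that starts at $r'$ is decreasing, and at time $T_-$ it has a value $c_1<c$. Choose $c'$ with $\max(c_1,0)<c'<c$.

Call a state *regular* if it has the following properties:

- the row contains one vortex or antivortex, and there is no other vorticity;
- all junctions are in their boxes;
- $x\le r'$ on the trailing junction;
- $x\le c'$ on every other longitudinal junction.

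Every one-vortex initial state is regular. Starting from a regular state, (H) gives three comparisons for the reduced equations.

1. The leading junction obeys $x^2+f_1-\gamma\le dx/d\tau\le x^2+\omega^2$. It starts below $c$, so it blows up at a time in $[T_-,T_+]$.
2. The trailing junction obeys $dx/d\tau\le x^2-b_1^2$. It stays at or below $r'$, and is at most $c_1$ from time $T_-$ on.
3. Every other longitudinal junction obeys $dx/d\tau\le x^2-c^2$. It stays at or below $c'$. From time $T_-$ on it is below $c'$ by a fixed margin, because $0<c'<c$.

Lemma 2 now shows that the leading junction, and only that junction, slips. When it lands it has $x=r+O(\sqrt\varepsilon)<r'$, and all others have $x<c'$.

If the junction that slipped is not at an edge, it is the new trailing junction, and the state is regular again. The margins are the same at every step, so errors do not accumulate. The vortex thus arrives at the edge and leaves.

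*The edge.* After this last slip, $\nu$ is constant along the row and $F=0$. All longitudinal junctions obey the same reduced equation,

$$\frac{dx}{d\tau}=x^2-a^2. \tag{16}$$

The edge junction starts at $r+O(\sqrt\varepsilon)$. All others start below $c'$, and $c'<a$.

Suppose $r>a$. The edge junction then blows up at time $T_d+o(1)$, while the others end below $c'$ by a fixed margin. By Lemma 2 the edge junction slips a second time.

On the first visit to the right edge, this turns $\nu=(1,\dots,1)$ into $(1,\dots,1,2)$. That is an antivortex in the last plaquette, with the edge junction trailing. The state is regular, so the antivortex crosses the array until $\nu=(2,\dots,2)$. The left edge junction then slips again, giving the vortex $(3,2,\dots,2)$. Induction proves perpetual reflection.

Suppose instead $r<a$, and choose $a'$ with $\max(r,c')<a'<a$. In unit time, Eq. (16) maps the half-line $x\le a'$ strictly into itself. Lemma 1, applied on successive unit intervals, shows that no junction ever leaves its box again. The energy

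$$E=\sum_e\big(\tfrac12\beta_c\dot\varphi_e^2-\cos\varphi_e\big)-i_b\mathbf 1\cdot\varphi+\tfrac12\lambda\,\varphi\cdot K\varphi$$

satisfies $\dot E=-\sum_e\dot\varphi_e^2$. The orbit is bounded, so LaSalle's principle gives $\dot\varphi\to0$. This proves (A).

For fixed $\beta_c<\beta_*$ the proof of (A) is unchanged, since every landing has $x<0$. The same barrier argument shows that the vortex does not move at all when $\gamma>f_2$.

*The periodic solution.* Choose $\eta>0$ with $a<r-\eta$ and $r+\eta<r'$. Let $\Sigma$ be the set of states, with $\nu=1$ along the row, that satisfy the following conditions:

- the right edge junction has $Y=\rho/2$ and $|x-r|\le\eta$;
- all other junctions are in their boxes;
- the other longitudinal junctions have $x\le c'$.

In the local coordinates, $\Sigma$ is compact and convex. By the steps above, after $2N$ slips every state of $\Sigma$ returns to $\Sigma$ with the row advanced by $4\pi$. All exits and landings are transversal, so the return map is continuous. Brouwer's theorem gives a fixed point, which completes (B).

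*Breakdown.* Let $r>r_2$. The first step proceeds as above, with any $r'\in(c,r_1)$. The new trailing junction then starts at $r+o(1)$ and obeys $dx/d\tau\ge x^2-b_2^2$. It blows up no later than

$$b_2^{-1}\operatorname{arcoth}(r/b_2)+o(1)<T_-.$$

The leading junction cannot blow up before $T_-$, and the others remain below $c'$. By Lemma 2 the trailing junction slips next, which proves (C). For fixed $\beta_c>\beta_*$, (C) follows from the remark after Lemma 2. ∎

### C. Retrapping current and voltage

The retrapping current $i_r$ of one junction is the current at which the orbit leaving one saddle ends on the next. Apply the lemmas to a single junction, with $K=0$. Its reduced equation is (16), and its saddle lies at $x=a+o(1)$. The outgoing orbit lands at $x=r+o(1)$, which is beyond the next saddle if $r>a$ and short of it if $r<a$. Thus $i_b=i_r$ corresponds to $r=a+o(1)$, and (6) gives (8).

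To prove the Corollary, note that each junction of the row slips once per crossing of the array. A crossing consists of one wait at an edge and $N-1$ steps. Their slow durations were bounded above, which gives the first formula.

For $L=1$, every longitudinal junction not adjacent to the vortex obeys (16). Given any tolerance, it comes that close to $x=-a$ within a number of steps independent of $N$. In all but a bounded number of steps per crossing, the leading junction therefore starts near $-a$. From $-a$, the equation $dx/d\tau=x^2+1-\gamma$ blows up at time $\arccos(-a)/\sqrt{1-\gamma}$. Since the error estimates are independent of $N$, Eq. (10) follows. ∎

## V. Vortex-antivortex collisions

Hagenaars *et al.* observed that a vortex and an antivortex in a periodic array survive a collision at nearly the same currents at which one vortex is reflected. For mirror-symmetric states, the method of images makes this correspondence exact.

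Let $L=1$ or $L=D-A$. Join the array to its mirror image along both edges, forming a periodic array with $2N$ columns. Extend the longitudinal phases evenly, and the transverse phases and loop currents oddly. On the two seams, set the transverse phases and the loop currents to zero.

The seam junctions then carry no current. In a seam plaquette both $C\varphi$ and $LJ$ vanish by symmetry. All other equations are those of the free array or their mirror images. Every solution of the free array thus extends to a solution of the periodic one, with an antivortex opposite each vortex.

The theorem therefore applies to mirror-symmetric pairs. In regime (A) the pair annihilates at its first collision. In regime (B) the vortex and the antivortex pass through each other infinitely often.

## VI. Summary and discussion

We have proved that the oscillating vortex state of Ref. [5] occurs in the RCSJ equations of a strongly screened array, and that it persists for all time from an open set of initial states. In the models treated here, the reflection regime contracts to the point $(i_b,\beta_c)=(1,\beta_*)$ as $\lambda\to0$, but it is present for every sufficiently small $\lambda$. Reflection thus occurs at $\beta_c\approx0.70$, well below the value 2.5 found without screening.

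The mechanism in this limit differs from that of the massive-vortex model. The vortex almost stops between steps, so it carries no kinetic energy from one plaquette to the next. The relevant inertia belongs to the junction that has just slipped. Inside the array, the current of the vortex pulls that junction back. At the edge the vortex has gone, and the junction slips again if an isolated junction would. This is why neither the image force nor a cutoff appears in (8). The image force only restricts the currents at which the new antivortex can move away from the edge.

The theorem requires small $\lambda$ and a bias close to the critical current, and we have not computed $\lambda_0$. It does not cover the unscreened array, an uncompensated self-field of the bias, or the second escape regime that Ref. [5] found for $\beta_c\ge50$. The lower boundary of the reflection regime is asymptotically exact, but the interval $r_1\le r\le r_2$ is left undecided. Uniqueness and asymptotic stability of the periodic solution within its trapping region also remain open.

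## References

[1] T. A. Fulton and R. C. Dynes, Solid State Commun. **12**, 57 (1973).

[2] A. V. Ustinov, M. Cirillo, and B. A. Malomed, Phys. Rev. B **47**, 8357 (1993); A. V. Ustinov *et al.*, Phys. Rev. B **51**, 3081 (1995).

[3] S. Watanabe, H. S. J. van der Zant, S. H. Strogatz, and T. P. Orlando, Physica D **97**, 429 (1996).

[4] K. Nakajima and Y. Sawada, J. Appl. Phys. **52**, 5732 (1981).

[5] T. J. Hagenaars, J. E. van Himbergen, J. V. José, and P. H. E. Tiesinga, Phys. Rev. B **53**, 2719 (1996); arXiv:cond-mat/9510167.

[6] M. Levi, F. C. Hoppensteadt, and W. L. Miranker, Quart. Appl. Math. **36**, 167 (1978).

[7] M. Levi, "Caterpillar solutions in coupled pendula," Ergodic Theory Dynam. Systems **8**\*, 153 (1988).

[8] A. Carpio and L. L. Bonilla, arXiv:cond-mat/0208405 and arXiv:cond-mat/0303576.

[9] S. Schecter, "The saddle-node separatrix-loop bifurcation," SIAM J. Math. Anal. **18**, 1142 (1987).

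[10] G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. **46**, 233 (1986); E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, 2007).

[11] D. Domínguez and J. V. José, arXiv:cond-mat/9407049; Phys. Rev. B **53**, 11692 (1996).

[12] F. Tricomi, Ann. Scuola Norm. Sup. Pisa (2) **2**, 1 (1933); M. Urabe, J. Sci. Hiroshima Univ. Ser. A **18**, 379 (1955).

[13] F. Takens, Topology **10**, 133 (1971); Yu. S. Ilyashenko and S. Yu. Yakovenko, Russ. Math. Surv. **46**(1), 1 (1991).

[14] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), Sec. 15.
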